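# Unconditional orbital stability of capillary–gravity waves carrying a point vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known stability theorems for solitary water waves carrying a point vortex assume that the perturbed solution stays bounded in a high Sobolev norm. We remove this assumption and prove a Lipschitz stability estimate in the energy space, allowing overhanging surfaces. The result holds for every surface tension and every speed below the least linear phase speed. It applies to a family of waves, constructed here, in which the vortex crosses the whole water column. We also prove a deep-water version. The main idea is to use the square root of the derivative of the conformal map as the unknown. Energy and momentum then become analytic on the energy space itself.

## 1. Introduction

Consider a two-dimensional ideal fluid above the bed $y=0$, with undisturbed surface $y=1$, gravity $g>0$ and surface tension $\sigma>0$. The vorticity is a point mass of circulation $\epsilon$ at $z(t)$, which moves with the regular part of the velocity (the Helmholtz–Kirchhoff law). The free surface is material, and the pressure on it is $\sigma$ times its curvature. By reflection we may assume $\epsilon>0$. The least phase speed $c_*$ of linear waves is given by
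$$c_*^2=\min_{\xi\in\mathbb R}\,(g+\sigma\xi^2)\frac{\tanh\xi}{\xi}.$$

### Previous results

In finite depth, Varholm [2] constructed solitary waves with the vortex at a fixed height and speed $c=O(\epsilon)$. Slease, Walsh and Zhong [1] constructed symmetric waves with $0<c^2<\min(g,3\sigma)$ and the vortex at height $O(\epsilon)$ above the bed. Their main theorem [1, Theorem 1.3] says that these waves are *conditionally* orbitally stable. That is, a solution that starts near the orbit in the energy norm stays near it, provided that its surface elevation remains bounded in $H^{3+}$ and its surface potential in $\dot H^{5/2+}$. The permitted initial distance depends on this assumed bound.

In deep water, Varholm, Wahlén and Walsh [4] proved the same conditional statement for the small-circulation waves of Shatah, Walsh and Zeng [3]. Du and Zou [5, 6] constructed deep-water waves of any fixed circulation and small speed, and continued them globally. They announce conditional orbital tracking on logarithmic time scales for a later part of their series. The classical theorems for irrotational solitary waves [7, 8] are also conditional.

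### What is new

1. **No a priori bound is assumed.** Stability holds for as long as the solution exists in the energy space, and the surface need not be a graph.
2. **The estimate is Lipschitz.** Its constant is uniform in $\epsilon$, and it holds on a neighbourhood of radius proportional to $\epsilon$, much larger than the surface deformation.
3. **All speeds $|c|<c_*$ are covered**, and this range is sharp for waves of this size. It is strictly larger than the range in [1] when $\sigma<g/3$. Indeed, $c_*^2\sim2\sqrt{g\sigma}\gg3\sigma$ as $\sigma\to0$.
4. **All vortex heights are covered**, except for boundary layers of thickness $O(\epsilon)$. One family contains the waves of [1], the one-vortex waves of [2], and new fast waves with the vortex just below the surface. Uniqueness is proved without assuming symmetry.
5. **In deep water**, only the product $\epsilon|c|$ needs to be small.

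We do not prove global existence for the Cauchy problem, and we do not treat hollow vortices.

The conformal variational approach goes back to Babenko [10]. The conformal steady equations for a point vortex are those of [9, 1], and their deep-water action appears in [6] with the surface height as unknown. The Lyapunov argument is of energy–momentum type [13]. The square root of a conformal derivative occurs in Carleman's proof of the isoperimetric inequality [11], and a similar representation of curves is used in [12]. To my knowledge it has not been used before to remove the a priori bound from a water-wave stability theorem.

## 2. Results

### Notation

Write $\zeta=\alpha+i\tau$, $\Sigma=\{0<\tau<1\}$ and $T=\mathbb R+i$. Functions on $T$ are identified with functions of $\alpha$. For real functions on the line, $\|\cdot\|$ is the $H^1$ norm.

Let $\mathcal Ea$ be the harmonic function in $\Sigma$ equal to $a$ on $T$ and to $0$ on $\mathbb R$. Let $K$ be the Fourier multiplier $\xi\coth\xi$, and put
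$$\langle a,b\rangle_K=\langle Ka,b\rangle=\int_\Sigma\nabla\mathcal Ea\cdot\nabla\mathcal Eb .$$
The norm $\|\cdot\|_K$ is equivalent to the $H^{1/2}$ norm.

Let $\mathcal H$ be the Hardy space of functions that are holomorphic in $|\tau|<1$, real on $\mathbb R$, and uniformly bounded in $L^2$ on horizontal lines. Define
$$q_a=\tfrac12(\partial_\tau+i\partial_\alpha)\mathcal Ea,\qquad \widehat{q_a}(\xi,\tau)=\frac{\xi e^{-\xi\tau}}{2\sinh\xi}\,\hat a(\xi).\tag{1}$$
By the Paley–Wiener theorem, $a\mapsto q_a$ is an isomorphism from $H^1$ onto $\mathcal H$. On $T$ we have $2q_a=Ka+ia'$.

Finally, set
$$s=s(\beta)=\frac{\sin\pi\beta}{\pi},\qquad G_\beta(\zeta)=-\frac1{2\pi}\log\left|\frac{\sinh\frac\pi2(\zeta-i\beta)}{\sinh\frac\pi2(\zeta+i\beta)}\right|.$$
Thus $G_\beta$ is the Green function of $\Sigma$ with pole $i\beta$, and $s\le\min(\beta,1-\beta)$.

### States and motions

A **state** consists of a fluid domain $D=f(\Sigma)$, a vortex position $z=f(i\beta)$ and a velocity $v=(\psi_y,-\psi_x)$. Here $f$ is conformal, real on $\mathbb R$, and
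$$f'=(1+q_a)^2,\qquad \psi\circ f=\epsilon G_\beta+\mathcal Ep,\qquad u=(a,p,\beta)\in H^1\times H^{1/2}\times(0,1).$$
The coordinates $u$ determine the state up to horizontal translation. Distances between coordinates are therefore orbital distances. Section 8 shows that all regular asymptotically flat domains, overhanging or not, have this form.

Let $S=f(T)$ be oriented from left to right, with arclength $\ell$ and unit tangent $\mathbf t$. The renormalized energy and the momentum are
$$E=\lim_{\varrho\to0}\Big(\frac12\int_{D\setminus B_\varrho(z)}|v|^2+\frac{\epsilon^2}{4\pi}\log\varrho\Big)+\frac g2\int_S(y-1)^2dx+\sigma\int_S(d\ell-dx),$$
$$P=\epsilon\operatorname{Im}z+\int_S(y-1)\,v\cdot\mathbf t\,d\ell .$$
For rough states, the last integral is a duality pairing in the variable $\alpha$.

A **motion** is a curve of states, $t\in[0,t_0)$, whose coordinates are continuous and which satisfies $P(u(t))=P(u(0))$ and $E(u(t))\le E(u(0))$. Every solution in the sense of [1] is a motion (Section 8).

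A **solitary wave** of speed $c$ is a state with $a\in H^2$ and $f'\ne0$ on $\overline\Sigma$ whose translation at speed $c$ solves the equations of motion.

### Statements

**Theorem 1.** Let $g,\sigma>0$ and $0<\bar c<c_*$. There are $\epsilon_0,r,\rho_0,C>0$, depending only on $g,\sigma,\bar c$, such that the following holds for $0<\epsilon\le\epsilon_0$ and $|c|\le\bar c$.

**(a)** Up to translation, there is exactly one solitary wave $U=(a_*,p_*,\beta_*)$ with speed $c$, circulation $\epsilon$ and $\|a_*\|\le r\sqrt{1-\beta_*}$. It depends analytically on $(\epsilon,c)$. Its surface is a smooth graph $y=1+\eta_*(x)$, symmetric about the vortex $z_*\in i\mathbb R$. With $\operatorname{arccot}$ taking values in $(0,\pi)$,
$$\|a_*\|\le C\epsilon^{3/2},\qquad \Big|\operatorname{Im}z_*-\frac1\pi\operatorname{arccot}\frac{4c}\epsilon\Big|\le C\epsilon^{3/2}.$$

**(b)** Put $s_*=s(\beta_*)$ and
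$$d(u,U)^2=\|a-a_*\|^2+\|p-p_*\|_K^2+\epsilon^2s_*^{-2}(\beta-\beta_*)^2 .$$
Every motion with $d(u(0),U)\le\rho_0\epsilon$ satisfies, for all $t\in[0,t_0)$,
$$d(u(t),U)\le C\,d(u(0),U),\qquad \operatorname{dist}(z(t),\partial D(t))\ge s_*/32 .$$

For fixed $c\ne0$, the vortex lies at distance about $\epsilon/(4\pi|c|)$ from the bed if $c>0$, and from the surface if $c<0$.

The waves of [1] have $|c|<c_*$, because $\xi\coth\xi\le1+\xi^2/3$. As $\epsilon\to0$, both they and the one-vortex waves of [2] have $a\to0$ with $\beta$ bounded away from $1$. This follows from [1, Theorem 2.1] in the first case and from Lemma 8(b) in the second. By uniqueness, both belong to our family.

The variables in [1] are the elevation $\eta$, the surface trace $\varphi$ of the regular potential, and $z$. The energy space there is $\mathbb X=H^1\times\mathbb X_2\times\mathbb R^2$, where $\|\varphi\|_{\mathbb X_2}^2=\int\xi\tanh\xi\,|\hat\varphi|^2d\xi$. Write $d_{\mathbb X}(t)$ for the distance in $\mathbb X$ from a solution to the orbit of $U$.

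**Corollary 2.** Let $U$ be as in Theorem 1. For all $R,\lambda>0$ there is $\lambda_0>0$ with the following property. If a solution in the sense of [1] has $\|\eta(0)\|_{H^{3+}}\le R$ and $d_{\mathbb X}(0)<\lambda_0$, then throughout its lifespan
$$d(u(t),U)+\|\eta(t,\cdot+\operatorname{Re}z(t))-\eta_*\|_{L^2\cap L^\infty}+|\operatorname{Im}(z(t)-z_*)|<\lambda .$$
Moreover, $d_{\mathbb X}(t)<\lambda$ at each time at which $\|\eta(t)\|_{H^{3+}}\le R$, however large this norm was earlier.

This contains the conditional stability in $\mathbb X$ proved in [1].

**Theorem 3 (sharpness of the speed range).** Let $|c|\ge c_*$. There is $C=C(g,\sigma,c)$ such that every solitary wave of speed $c$ and circulation $0<\epsilon\le1$ has $\|a\|\ge\epsilon/C$. In particular, Theorem 1(a) fails at every such speed.

**Theorem 4 (deep water).** In infinite depth, use the conventions of Section 9, and let $0<\bar c<c_*=(4g\sigma)^{1/4}$. There are $\epsilon_0,r,\rho_0,C>0$ such that the following holds whenever $\epsilon>0$, $-\bar c\le c<0$ and $\epsilon|c|\le\epsilon_0$. Up to translation, there is exactly one solitary wave $U$ with $\|a_*\|\le r\min(1,\sqrt{1-\beta_*})$. The conclusion of Theorem 1(b) holds for every motion with $d(u(0),U)\le\rho_0\min(\epsilon,1)$.

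## 3. The energy is analytic on the energy space

Write $q=q_a$, and let $w=\operatorname{Im}f|_T-1$ be the elevation in the conformal parameter. The map $f$ and the function $w$ are defined for every $a\in H^1$, whether or not $f$ is injective.

**Lemma 5.** Let $a\in H^1$.

(a) We have
$$\|q\|_{L^2(T)}+\|q\|_{L^2(\Sigma)}+\|q\|_{L^4(\Sigma)}+\sup_\alpha\Big(\int_0^1|q(\alpha+i\tau)|^2d\tau\Big)^{1/2}\le C\|a\|.$$

(b) For $j\ge0$ and $0\le\tau<1$, we have $|q^{(j)}(\alpha+i\tau)|\le C_j(1-\tau)^{-j-1/2}\|a\|$.

(c) We have $w=a+N(a)$, where $N(a)=\int_0^1\operatorname{Re}(q^2)\,d\tau$ is a bounded quadratic map from $H^1$ to $L^1\cap C_0\cap H^{1/2}$. Also $\operatorname{Im}f-\tau=\mathcal Ew$ and $\|w\|_K=\|f'-1\|_{L^2(\Sigma)}$.

*Proof.* By (1),
$$|\hat q(\xi,\tau)|\le C\langle\xi\rangle e^{-(1-\tau)|\xi|}|\hat a(\xi)|.\tag{2}$$
Plancherel's theorem gives the $L^2$ bounds, and Cauchy–Schwarz gives (b).

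On each horizontal line, Sobolev's inequality gives $\|q\|_{L^4}^4\le C\|q\|_{L^2}^2\|q\|_{\dot H^{1/2}}^2$. By (2), $\int_0^1\|q\|_{\dot H^{1/2}}^2d\tau\le C\|a\|^2$. This proves the $L^4$ bound. Next,
$$|q(\alpha+i\tau)|\le C\int_0^\infty e^{-(1-\tau)\xi}\langle\xi\rangle|\hat a(\xi)|\,d\xi .$$
The Laplace transform is bounded on $L^2(0,\infty)$, which completes (a).

Integrating $\partial_\tau(\operatorname{Im}f-\tau)=\operatorname{Re}(2q+q^2)$ gives $w=a+N(a)$. By (a), $\|N(a)\|_{L^1\cap L^\infty}\le C\|a\|^2$. Approximating $a$ by Schwartz functions shows that $N(a)\in C_0$.

The harmonic function $\operatorname{Im}\int_0^\zeta q^2$ vanishes on the bed, has trace $N(a)$ on $T$, and has gradient of modulus $|q|^2\in L^2(\Sigma)$. It therefore equals $\mathcal EN(a)$, and $\|N(a)\|_K=\|q\|_{L^4(\Sigma)}^2$. The last two identities follow. ∎

As $\tau\to1$, the function $f'(\cdot+i\tau)$ converges in $L^1_{\rm loc}$, and $f(i\tau)$ converges by (a). Hence $f$ extends continuously to $\overline\Sigma$ and is locally absolutely continuous on $T$, with derivative $(1+q)^2$.

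**Proposition 6.** For every state,
$$E=\tfrac12\|p\|_K^2+V(a)+\frac{\epsilon^2}{2\pi}L(a,\beta)+\frac{\epsilon^2}{4\pi}\log(2s),\qquad P=\epsilon\beta+\langle w,p\rangle_K,\tag{3}$$
where
$$V(a)=\frac g2\int_Tw^2\operatorname{Re}\big[(1+q)^2\big]d\alpha+\frac\sigma2\int a'^2d\alpha,\qquad L=\log|1+q(i\beta)|.$$
The functions $V$ and $P$ are continuous polynomials in the coordinates. The function $E$ is real analytic wherever $1+q(i\beta)\ne0$.

*Proof.* The capillary term follows from the identity
$$|f'|-\operatorname{Re}f'=2(\operatorname{Im}q)^2=\tfrac12a'^2\quad\text{on }T.\tag{4}$$
The gravity term follows from $dx=\operatorname{Re}f'\,d\alpha$.

The Dirichlet integral is conformally invariant, and $\int_\Sigma\nabla G_\beta\cdot\nabla\mathcal Ep=0$. Near the pole,
$$G_\beta=-\frac1{2\pi}\log\frac{|\zeta-i\beta|}{2s}+o(1).$$
The preimage of $B_\varrho(z)$ is asymptotically a disc of radius $\varrho/|f'(i\beta)|$. Green's formula now shows that the renormalized kinetic energy is $\frac12\|p\|_K^2+\frac{\epsilon^2}{4\pi}\log(2s|f'(i\beta)|)$.

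On the surface, $v\cdot\mathbf t\,d\ell=(Kp+\epsilon\partial_\tau G_\beta)\,d\alpha$. Also $\int_Tw\,\partial_\tau G_\beta\,d\alpha=-\mathcal Ew(i\beta)=\beta-\operatorname{Im}z$. This gives the formula for $P$.

The remaining assertions follow from Lemma 5, since evaluation at $\zeta$ is a bounded functional on $\mathcal H$ that depends holomorphically on $\zeta$. ∎

Completing the square in (3) gives
$$E-cP=\tfrac12\|p-cw\|_K^2+F(a,\beta),\tag{5}$$
where
$$F=J(a)+\frac{\epsilon^2}{2\pi}L(a,\beta)+\frac{\epsilon^2}{4\pi}\log(2s)-c\epsilon\beta,\qquad J=V-\frac{c^2}2\|w\|_K^2 .$$
The function $J$ is a translation-invariant continuous polynomial on $H^1$, with $J(0)=0$ and $J'(0)=0$. Its Hessian $J''(0)$ is the Fourier multiplier
$$m_c(\xi)=g+\sigma\xi^2-c^2\xi\coth\xi .$$

## 4. Critical points and solitary waves

Suppose that $a\in H^2$ and $f'\ne0$ on $\overline\Sigma$. Then $q'\in\mathcal H$, and $q$ is continuous on $\overline\Sigma$ and vanishes at infinity. Thus $f'$ and $1/f'$ are bounded. With $\theta=\arg f'$, the curvature is $\kappa=-\theta_\alpha/|f'|\in L^2(T)$.

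The kinematic condition for a wave of speed $c$ says that $\psi-cy$ is constant on $S$, that is, $p=cw$. The relative complex velocity is then $\Omega'/f'$, where
$$\Omega=\frac\epsilon{2\pi i}\log\frac{\sinh\frac\pi2(\zeta-i\beta)}{\sinh\frac\pi2(\zeta+i\beta)}-c\zeta .$$
The function $\Omega'$ is real on $\partial\Sigma$ and tends to $-c$ exponentially. Near $i\beta$,
$$\Omega'=\frac{\epsilon}{2\pi i(\zeta-i\beta)}+u_0+O(\zeta-i\beta),\qquad u_0=\frac{\epsilon s'}{4\pi s}-c .$$
Subtracting $\epsilon/(2\pi i(f-z))$ from $\Omega'/f'$ and letting $\zeta\to i\beta$ leaves $\Lambda/f'(i\beta)$, where
$$\Lambda=u_0+\frac{i\epsilon}{4\pi}\frac{f''}{f'}(i\beta).$$
Hence the Helmholtz–Kirchhoff law is $\Lambda=0$. The Euler equations hold with the Bernoulli pressure, and the dynamic boundary condition is
$$\mathcal B:=\frac{\Omega'^2}{2|f'|^2}+gw+\sigma\kappa-\frac{c^2}2=0\quad\text{on }T .$$
The Bernoulli constant is fixed by the fact that $\mathcal B\in L^2$.

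**Lemma 7.** For such $a$, the pair $(a,\beta)$ is a critical point of $F$ if and only if $\mathcal B=0$ and $\Lambda=0$.

*Proof.* Direct differentiation gives $F_\beta=\epsilon\operatorname{Re}\Lambda$.

Let $\dot a\in H^1$ and $\dot q=q_{\dot a}$. Let $\dot f$ be a primitive of $2(1+q)\dot q$ that is real on the bed, and suppose that $\dot f$ is bounded. Put $\chi=\dot f/f'$ and $b=\operatorname{Im}\chi|_T$. On $T$, write $x=\operatorname{Re}f$ and $\dot f=\dot x+i\dot w$. Then $|f'|^2b=\dot wx_\alpha-\dot xw_\alpha\in L^2$.

Integration by parts gives the variations of the two parts of $V$:
$$g\int_T\big(w\dot wx_\alpha+\tfrac12w^2\dot x_\alpha\big)=g\int_Tw|f'|^2b,\qquad \sigma\int_T\operatorname{Re}\big[(e^{-i\theta}-1)\dot f'\big]=\sigma\int_T\kappa|f'|^2b .$$

The variation of $\frac12\|w\|_K^2$ is $\int_T(\operatorname{Re}f'-1)\dot w$, and
$$(\operatorname{Re}f'-1)\operatorname{Im}(f'\chi)=\tfrac12\operatorname{Im}\big[(f'-1)^2\chi\big]+\tfrac12(|f'|^2-1)b .$$
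The first term on the right integrates to zero by Cauchy's theorem, because $(f'-1)^2\chi$ is real on the bed.

The variation of $\frac{\epsilon^2}{2\pi}L$ is $\frac{\epsilon^2}{4\pi}\operatorname{Re}(\chi'+\chi f''/f')(i\beta)$. Apply the residue theorem to $(\Omega'^2-c^2)\chi$ in $\Sigma$ and take imaginary parts. This gives
$$\frac12\int_T(\Omega'^2-c^2)b=\frac{\epsilon^2}{4\pi}\operatorname{Re}\chi'(i\beta)-\epsilon u_0\operatorname{Im}\chi(i\beta).$$
Combining these formulas,
$$F_a\dot a=\int_T\mathcal B|f'|^2b\,d\alpha+\epsilon\operatorname{Im}\big(\Lambda\chi(i\beta)\big).\tag{6}$$

If $\dot a$ is a Schwartz function, then $\dot f$ is bounded. By density, $\mathcal B=0$ and $\Lambda=0$ therefore imply that $(a,\beta)$ is critical.

Conversely, every bounded $\chi$ that is real on the bed and has $\chi'\in\mathcal H$ can be used in (6). Indeed, it arises from $\dot q=q'\chi+\frac12(1+q)\chi'\in\mathcal H$. At a critical point, $F_\beta=0$ and the choice $\chi=1$ give $\Lambda=0$. The choice $\chi=2\int_0^\zeta q_b$, with $b$ an arbitrary Schwartz function, then gives $\mathcal B=0$. ∎

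## 5. Proof of Theorem 1(a)

In this section and the next, constants depend only on $g,\sigma,\bar c$, and $\epsilon_0\le1$ is decreased as needed. Put $\delta=1-\beta$, so that $\delta\ge s$.

For some $\mu>0$ we have $m_c\ge(1-\bar c^2/c_*^2)(g+\sigma\xi^2)\ge4\mu(1+\xi^2)$. Hence, for small $r$, we have $3\mu\le J''(a)\le C$ as quadratic forms on $H^1$ whenever $\|a\|\le r$.

Let $\mathcal N=\{(a,\beta):\|a\|\le r\sqrt\delta\}$. By Lemma 5(b), if $r$ is small then on $\mathcal N$ we have $|q(i\beta)|\le\frac12$ and
$$\begin{gathered}\|L_a\|\le C\delta^{-1/2},\qquad \|L_{aa}\|\le C\delta^{-1},\qquad \|L_{a\beta}\|\le C\delta^{-3/2},\\ |L_\beta|\le C\|a\|\delta^{-3/2},\qquad |L_{\beta\beta}|\le C\|a\|\delta^{-5/2}.\end{gathered}\tag{7}$$
Here derivatives in $a$ are measured in operator norm, and $C$ is independent of $r$.

Fix $r$ so small that also $|L_\beta|\le1/(8s)$ and $|L_{\beta\beta}|\le1/(4s^2)$ on $\mathcal N$. Since $(\log s)''=-s^{-2}$, on $\mathcal N$ we obtain
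$$F_\beta=\epsilon\Big[\frac\epsilon{4\pi s}(s'+2sL_\beta)-c\Big],\qquad |2sL_\beta|\le\tfrac14,\qquad -\frac{\epsilon^2}{s^2}\le F_{\beta\beta}<0.\tag{8}$$

**Step 1: locating the vortex.** Let $I$ be the interval on which $s\ge\epsilon/(8\pi c_*)$. Outside the interior of $I$ we have $|s'|=|\cos\pi\beta|\ge\frac34$, so the first term in the bracket in (8) has modulus at least $c_*$. Thus $F_\beta>0$ at and below the lower endpoint of $I$, and $F_\beta<0$ at and above the upper endpoint. Every critical point in $\mathcal N$ therefore has $\beta\in I$.

On the larger interval $\tilde I=\{s\ge\epsilon/(16\pi c_*)\}$ we have
$$\epsilon\le Cs,\qquad \epsilon^2\le C\epsilon_0s.\tag{9}$$
By (7) and (9),
$$2\mu\le F_{aa}\le C\qquad\text{for }(a,\beta)\in\mathcal N\text{ with }\beta\in\tilde I.\tag{10}$$

**Step 2: the critical point.** Let $\beta\in I$. By (10), $F(\cdot,\beta)$ has a unique minimizer $a(\beta)$ on the ball $\|a\|\le r\sqrt\delta$. At the minimizer $F_a(a,\beta)a\le0$, so strong convexity gives
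$$\|a(\beta)\|\le\frac{\|F_a(0,\beta)\|}{2\mu}\le C\epsilon^2\delta^{-1/2}\le C\epsilon_0^{1/2}\epsilon .\tag{11}$$
Since $\epsilon\le C\delta\le C\sqrt\delta$, the minimizer is interior. It is the only zero of $F_a(\cdot,\beta)$ in the ball, and it depends smoothly on $\beta$.

The function $\phi(\beta)=F(a(\beta),\beta)$ satisfies
$$\phi'=F_\beta,\qquad \phi''=F_{\beta\beta}-\langle F_{a\beta},F_{aa}^{-1}F_{a\beta}\rangle<0 .$$
By Step 1, $\phi'$ has exactly one zero. Hence $F$ has exactly one critical point $(a_*,\beta_*)$ in $\mathcal N$.

The Hessian of $F$ there is invertible, because $F_{aa}$ and its Schur complement $\phi''$ are. Analytic dependence on $(\epsilon,c)$ follows from the implicit function theorem. Since $F$ is invariant under $a\mapsto a(-\,\cdot)$, uniqueness shows that $a_*$ is even. By (11) and (9), $\|a_*\|\le C\epsilon^{3/2}$.

**Step 3: regularity.** Let $a_h=a_*(\cdot-h)$. Translation invariance of $J$ gives
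$$J'(a_h)\dot a=-\frac{\epsilon^2}{2\pi}\operatorname{Re}\frac{q_{\dot a}(h+i\beta_*)}{1+q_*(i\beta_*)}\qquad(\dot a\in H^1).$$
The right side is a smooth function of $h$ with values in $(H^1)^*$. The map $J'$ is a local diffeomorphism near $a_*$, and $h\mapsto a_h$ is continuous in $H^1$. Therefore $h\mapsto a_h$ is smooth, which means that $a_*\in H^k$ for every $k$.

Differentiating at $h=0$ and using Lemma 5(b) and (9), we get
$$3\mu\|a_*'\|\le C\epsilon^2\delta^{-3/2}\le C\epsilon_0^{1/2}.$$
Thus $\sup|q_*|\le C\|a_*\|_{H^2}\le C\epsilon_0^{1/2}$, and so $\operatorname{Re}f_*'\ge\frac12$ on the convex set $\overline\Sigma$. It follows that $f_*$ is injective and that the surface is a graph, with $\eta_*\in H^k$ for every $k$.

By Lemma 7, $U=(a_*,cw_*,\beta_*)$ is a solitary wave, and it is the only one with $(a,\beta)\in\mathcal N$.

**Step 4: the height.** By (7), (8) and (11),
$$\Big|\cot\pi\beta_*-\frac{4c}\epsilon\Big|=\frac2\pi|L_\beta|\le\frac{C\epsilon^2}{s_*^2}\le C .$$
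Within a bounded distance of $\cot\pi\beta_*$, the derivative of $\operatorname{arccot}$ is $O(s_*^2)$. Hence $\beta_*=\pi^{-1}\operatorname{arccot}(4c/\epsilon)+O(\epsilon^2)$. Finally, $|\operatorname{Im}z_*-\beta_*|\le\|w_*\|_\infty\le C\epsilon^{3/2}$. ∎

## 6. Proof of Theorem 1(b)

Replace the coordinate $\beta$ by $\gamma=\epsilon\beta/s_*$. Then $d$ is the distance associated with the Hilbert norm $|\dot u|^2=\|\dot a\|^2+\|\dot p\|_K^2+\dot\gamma^2$. Define
$$\Pi=\frac{P-P(U)}{s_*},\qquad \mathcal L=E-cP+3\Pi^2 .$$
By (5), $\mathcal L'(U)=0$. Along a motion, $\mathcal L(u(t))\le\mathcal L(u(0))$.

Let $\rho\le\frac12$ and $\nu=\rho+\epsilon_0^{1/2}$. We estimate $\mathcal L''$ on the whole coordinate ball $B=\{d(u,U)\le\rho\epsilon\}$, with $E$ and $P$ defined there by (3).

On $B$ we have $|\beta-\beta_*|\le\rho s_*$. Hence $s_*/2\le s\le2s_*$ and $\beta\in\tilde I$. By (11),
$$\|a\|+\|p\|_K\le C\nu\epsilon\quad\text{on }B.\tag{12}$$
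For small $\nu$, (9) then shows that $(a,\beta)\in\mathcal N$. From (7)–(10),
$$2\mu\le F_{aa}\le C,\qquad \|F_{a\gamma}\|\le C\epsilon s_*^{-1/2}\le C\nu,\qquad |F_{\gamma\gamma}|\le4 .$$

By Lemma 5(c) and (12), the Hessian of $\frac12\|p-cw\|_K^2$ is $\|\dot p-c\dot a\|_K^2+O(\nu)|\dot u|^2$.

By (3), (9) and (12),
$$\Pi'\dot u=\dot\gamma+O(\nu)|\dot u|,\qquad |\Pi|\le C\rho\epsilon,\qquad \|\Pi''\|\le C/s_* .$$
Since $\epsilon\le Cs_*$, the Hessian of $3\Pi^2$ is $6\dot\gamma^2+O(\nu)|\dot u|^2$.

Adding these estimates, we find on $B$ that
$$C|\dot u|^2\ge\mathcal L''[\dot u,\dot u]\ge2\mu\|\dot a\|^2+\|\dot p-c\dot a\|_K^2+2\dot\gamma^2-C\nu|\dot u|^2 .$$
Because $\|\dot a\|_K\le C\|\dot a\|$, we can fix $\rho$ and $\epsilon_0$ so that the right side is at least $|\dot u|^2/C$. Taylor's formula gives a constant $C_1\ge1$ such that
$$C_1^{-1}d(u,U)^2\le\mathcal L(u)-\mathcal L(U)\le C_1d(u,U)^2\qquad(u\in B).$$

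Set $\rho_0=\rho/(2C_1)$. As long as the motion stays in $B$,
$$d(u(t),U)\le C_1d(u(0),U)\le\rho\epsilon/2 .$$
By continuity, the motion never leaves $B$.

Finally, $f$ is injective on the disc of radius $s$ about $i\beta$, and $|f'(i\beta)|\ge\frac14$. Koebe's one-quarter theorem gives $\operatorname{dist}(z,\partial D)\ge s/16\ge s_*/32$. ∎

## 7. Proof of Theorem 3

We may assume $\|a\|\le1$. By Lemma 7, for every $\dot a\in H^1$,
$$J'(a)\dot a=-\frac{\epsilon^2}{2\pi}\operatorname{Re}\frac{\dot q(i\beta)}{1+q(i\beta)}.\tag{13}$$
Put $\omega=\operatorname{Re}\big[(1+q(i\beta))^{-1}\big]$. Taking $\dot a=a$ gives
$$\epsilon^2|1-\omega|\le C\|a\|^2.\tag{14}$$

Write $J(a)=\frac12J''(0)[a,a]+J_1(a)$, where
$$J_1=\frac g2\int_T(w^2-a^2)+\frac g2\int_Tw^2\operatorname{Re}(2q+q^2)-\frac{c^2}2\int_\Sigma\big(|2q+q^2|^2-4|q|^2\big).$$
We claim that
$$|J_1'(a)\dot a|\le C\|a\|^2M,\qquad M=\|\dot a\|_\infty+\|\dot q\|_{L^\infty(\Sigma)} .$$
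By Lemma 5(a), $\dot N=2\int_0^1\operatorname{Re}(q\dot q)\,d\tau$ has norm at most $C\|a\|M$ in $L^2\cap L^\infty$. The three integrals are handled as follows.

- The first has variation $2\int(N\dot a+w\dot N)$, and $\|N\|_{L^1}\le C\|a\|^2$.
- For the second, use $\|\dot w\|_\infty\le CM$ and $\|w\|_{L^2\cap L^\infty}+\|q\|_{L^2(T)}\le C\|a\|$.
- The variation of the third is at most $CM\int_\Sigma(|q|^2+|q|^3)\le CM\|a\|^2$.

This proves the claim.

Since $|c|\ge c_*$, there is $k\ge0$ with $m_c(k)=0$. Choose a real even function $h$ with $h(0)=1$ and $\hat h\in C_c^\infty(-1,1)$, and set $\dot a_n=h(\alpha/n)\cos k\alpha$. The Fourier transform of $\dot a_n$ is supported within $1/n$ of $\pm k$. It is bounded in $L^1$ and is $O(n^{1/2})$ in $L^2$. Hence $M$ stays bounded, and
$$J''(0)[a,\dot a_n]=O(n^{-1/2}),\qquad \dot q_n(i\beta)\to\frac{k\cosh k\beta}{2\sinh k}\ge\frac k{2\sinh k}>0,$$
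where $k/\sinh k=1$ if $k=0$. Letting $n\to\infty$ in (13) gives $\epsilon^2|\omega|\le C\|a\|^2$. Adding (14) gives $\epsilon^2\le C\|a\|^2$. ∎

## 8. Physical variables and proof of Corollary 2

Call a domain $D\subset\{y>0\}$ **regular** if there is a bi-Lipschitz map $X$ of $\overline\Sigma$ onto $\overline D$ with $X(\mathbb R)=\mathbb R$ and $X-\mathrm{id}\in H^3(\Sigma)$. Such a domain may overhang. For a graph with $\eta\in H^3$ and $\eta>-1$, we take $X=\zeta+i\tau\eta(\alpha)$.

In [1] the stream function is split as $\psi=\Psi+\epsilon G^z$. Here $G^z$ is the Green function of the flat strip with pole $z$, continued across $y=1$ by its explicit formula. The phase space of [1] requires the mirror image of $z$ in $y=1$ to lie above the surface. This holds near $U$, because $\|\eta_*\|_\infty=O(\epsilon^{3/2})$ and $1-\beta_*\ge\epsilon/C$. The function $\Psi$ vanishes on the bed and is the harmonic conjugate of the potential $\Phi$, whose trace is $\varphi$.

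**Lemma 8.**

(a) A regular domain has $f'=(1+q_a)^2$ with $a\in H^2$, and $f'\ne0$ on $\overline\Sigma$.

(b) Consider states with regular domains such that $X_n-X\to0$ in $H^3$ and $z_n\to z$. Then $a_n\to a$ in $H^1$ and $\beta_n\to\beta$. Moreover, $p_n\to p$ in $H^{1/2}$ if and only if $\psi_n\circ X_n\to\psi\circ X$ in $H^{1/2}(T)$.

(c) For states in the phase space of [1] with $\eta_n\to\eta$ in $H^3$ and $z_n\to z$, we have $p_n\to p$ if and only if $\varphi_n\to\varphi$ in $\mathbb X_2$.

*Proof.* (a) Let $f:\Sigma\to D$ be conformal and preserve the two ends. Let $Y\in H^1(D)$ be harmonic, with boundary values $y-1$ on $S$ and $0$ on the bed. By uniqueness of bounded harmonic functions, $\operatorname{Im}f^{-1}=y-Y$. Hence
$$\|f'-1\|_{L^2(\Sigma)}=\|\nabla Y\|_{L^2(D)}.\tag{15}$$

The boundary is uniformly $C^{1,1/2}$. By Schauder estimates, $\nabla Y$ is uniformly Hölder continuous. Being square integrable, it vanishes at infinity, so $f'\to1$ there. By the Kellogg–Warschawski theorem [14, §3.3], the derivative of a conformal map extends continuously and without zeros to a $C^{1,1/2}$ boundary arc. Therefore the branch of $\log f'$ that is real on the bed is continuous on $\overline\Sigma$ and vanishes at infinity.

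By (15), $q=\sqrt{f'}-1$ belongs to $L^2(\Sigma)$. So $q=q_a$, where $a\in H^{1/2}$ is the trace of $2\operatorname{Im}\int_0^\zeta q$. By (4),
$$\tfrac12\|a'\|_{L^2}^2=\int_T\big(|X_\alpha|-\operatorname{Re}X_\alpha\big)d\alpha<\infty.\tag{16}$$
Thus $a\in H^1$ and $\theta|_T\in L^2$. Since $\theta_\alpha=-\kappa|f'|\in L^2(T)$, we have $\theta|_T\in H^1$. Hence $(\log f')'=2q_{\theta|_T}\in\mathcal H$. Then $q'=\frac12(1+q)(\log f')'\in\mathcal H$, which gives $a\in H^2$.

(b) Let $h_n\in H^1(D_n)$ and $h\in H^1(D)$ be harmonic and vanish on the bed. Their pullbacks by $X_n$ and $X$ solve uniformly elliptic divergence-form equations whose coefficients converge uniformly. The following are therefore equivalent:

1. $h_n\circ X_n\to h\circ X$ in $H^{1/2}(T)$.
2. $h_n\circ X_n\to h\circ X$ in $H^1(\Sigma)$.
3. $h_n\to h$ locally uniformly in $D$, and their Dirichlet integrals converge to that of $h$.

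Indeed, the energy estimate and the trace theorem show that 1 and 2 are equivalent. Interior estimates show that 2 implies 3. Finally, 3 gives weak convergence together with convergence of norms, and hence 2.

Apply this to $Y_n$. Since $\operatorname{Re}f_n^{-1}(z_n)=0$, we obtain $f_n^{-1}\to f^{-1}$ locally uniformly. Hence $\beta_n\to\beta$, and $f_n\to f$ locally uniformly. Together with (15), this gives $f_n'-f'\to0$ in $L^2(\Sigma)$. By reflection and the mean value property, the same holds in $L^2(\mathbb R)$.

On the bed, $1+q_n>0$ and $\inf(1+q)>0$. Therefore $q_n\to q$ in $L^2(\mathbb R)$, and by (1), $\hat a_n\to\hat a$ in $L^2_{\rm loc}$. By (16), $\|a_n'\|_{L^2}\to\|a'\|_{L^2}$. These two facts give $a_n\to a$ in $H^1$.

Now take $h_n=(\mathcal Ep_n)\circ f_n^{-1}$, which has the same boundary values as $\psi_n$. By conformal invariance, condition 3 says that $p_n\rightharpoonup p$ and $\|p_n\|_K\to\|p\|_K$. This is equivalent to $p_n\to p$.

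(c) The function $G^z$ is smooth near the surface and decays exponentially with its derivatives. Its trace thus depends continuously in $H^1$ on $(\eta,z)$. By (b) and the equivalence of 1 and 2, $p_n\to p$ if and only if $(\nabla\Psi_n)\circ X_n\to(\nabla\Psi)\circ X$ in $L^2(\Sigma)$. By the Cauchy–Riemann equations, we may replace $\Psi$ by $\Phi$ here.

The space $\mathbb X_2$ is the trace space of $\dot H^1(\Sigma)$ modulo constants. The energy estimate with the natural boundary condition on the bed therefore shows that this convergence is equivalent to $\varphi_n\to\varphi$ in $\mathbb X_2$. ∎

**Proof of Corollary 2.** By definition, a solution in the sense of [1] is continuous with values in $H^{3+}\times\mathbb X_2\times\mathbb R^2$ and conserves the energy and momentum defined there. Green's formula and an integration by parts show that these differ from $E$ and $P$ by constants. By Lemma 8, such a solution is a motion.

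By Theorem 1(b), it now suffices to prove two statements about sequences of graph states.

*First, if $\eta_n$ is bounded in $H^{3+}$ and $d_{\mathbb X}\to0$, then $d(u_n,U)\to0$.* After translation, interpolation gives $\eta_n\to\eta_*$ in $H^3$, and Lemma 8 applies.

*Second, suppose that $d(u_n,U)\to0$ and $\operatorname{Re}z_n=0$. Then $z_n\to z_*$ and $\eta_n\to\eta_*$ in $L^2\cap L^\infty$. If $\eta_n$ is also bounded in $H^{3+}$, then $d_{\mathbb X}\to0$.*

By Lemma 5, $w_n\to w_*$ uniformly and $f_n\to f_*$ locally uniformly on $\overline\Sigma$. In particular, $z_n\to z_*$. The increasing homeomorphisms $x_n=\operatorname{Re}f_n|_T$ converge locally uniformly, and so do their inverses. Since $\eta_n=w_n\circ x_n^{-1}$ and $w_*\in C_0$, we get $\eta_n\to\eta_*$ uniformly. Also
$$\int\eta_n^2\,dx=\int_Tw_n^2\operatorname{Re}f_n'\,d\alpha\to\int\eta_*^2\,dx,$$
so $\eta_n\to\eta_*$ in $L^2$. Under the additional bound, interpolation gives convergence in $H^3$. Lemma 8(c) then gives $\varphi_n\to\varphi_*$ in $\mathbb X_2$. ∎

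## 9. Deep water: proof of Theorem 4

**Conventions.** Keep the undisturbed surface at $y=1$. Take $\Sigma=\{\tau<1\}$, $\beta<1$ and $s=\delta=1-\beta$. Now $K$ has symbol $|\xi|$, $\mathcal E$ is the Poisson extension, $G_\beta$ is the half-plane Green function, and $p\in\dot H^{1/2}$ modulo constants.

The range of $a\mapsto q_a$ on $H^1$ is the intersection $\mathcal H$ of the Hardy space of $\Sigma$ with $L^2(\Sigma)$. It is stable under multiplication by bounded holomorphic functions. The conditions on the bed are replaced by $\operatorname{Im}f-\tau\to0$ and $\operatorname{Im}\dot f\to0$ as $\tau\to-\infty$. Integrals from the bed become vertical integrals from $\tau=-\infty$. States, motions and $d$ are defined as before.

**Section 3.** Estimate (2) becomes $|\hat q|\le|\xi|e^{-(1-\tau)|\xi|}|\hat a|$. The factor $|\xi|$ makes the $\tau$-integrals in Lemma 5 converge on $(-\infty,1)$ with the same bounds. Thus Lemma 5, Proposition 6 and (5) hold, with $m_c=g+\sigma\xi^2-c^2|\xi|$. We also have
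$$|q(i\beta)|\le C\delta^{-3/2}\|a\|,\qquad \sup_\alpha\int_{-\infty}^1|q|\,d\tau\le C\|\hat a\|_{L^1}.\tag{17}$$

**Section 4.** Now
$$\Omega'=\frac\epsilon{2\pi i}\Big(\frac1{\zeta-i\beta}-\frac1{\zeta-i(2-\beta)}\Big)-c,$$
and again $u_0=\epsilon s'/(4\pi s)-c$. In the two contour integrations, the contribution from the line $\tau=-n$ tends to zero. This is because $f'-1\in\mathcal H$ and $\Omega'^2-c^2=O(|\zeta|^{-2})$. By (17), the primitives $\dot f$ and $\chi$ associated with Schwartz functions are bounded. Hence Lemma 7 holds.

**Section 5.** Take $\mathcal N=\{\|a\|\le r\min(1,\sqrt\delta)\}$. Then (7) and (8) hold, with $s'=-1$. Put
$$s_0=\frac\epsilon{4\pi|c|},\qquad I=\{s_0/2\le s\le2s_0\},\qquad \tilde I=\{s\ge s_0/4\}.$$
By (8), $F_\beta>0$ for $s\ge2s_0$ and $F_\beta<0$ for $s\le s_0/2$, as Step 1 requires. Since $|c|\le\bar c$ and $\epsilon|c|\le\epsilon_0$, both (9) and (10) hold. Using (17), estimate (11) improves to
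$$\|a(\beta)\|\le C\epsilon^2\min(\delta^{-1/2},\delta^{-3/2})\le C\epsilon_0^{1/2}\min(\epsilon,1).$$
As $\epsilon\le C\delta$, this is less than $r\min(1,\sqrt\delta)$. Steps 2 and 3 now give existence and uniqueness.

**Section 6.** Take $B$ of radius $\rho\min(\epsilon,1)$. Then (12) becomes
$$\|a\|+\|p\|_K\le C\nu\min(\epsilon,1)\le C\nu\min(s_*,1).$$
This bound and (7)–(10) are all that the Hessian estimates use. The argument of Section 6 therefore proves stability. ∎
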